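# Log K-stability and the volume function: a short proof by restricting pluricanonical forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of K. Fujita's theorem that log K-stability (resp. semistability) implies $\eta_\beta(D)>0$ (resp. $\ge0$). The Donaldson–Futaki invariant need not be computed. An upper bound suffices, and it comes from restricting twisted pluricanonical forms to an open set, the total space of $\mathcal O(D)$. In a separate section we use the same construction to prove the semistable assertion without finite generation or any other part of the minimal model program.

## 1. Introduction

We work over $\mathbb C$. Let $X$ be a normal projective variety of dimension $n$, let $D\neq0$ be a reduced $\mathbb Q$-Cartier Weil divisor, and let $\beta\in[0,1]\cap\mathbb Q$. Assume that $L:=-K_X-(1-\beta)D$ is ample, and put
$$\eta_\beta(D)=\beta\,L^n-\int_0^\infty\operatorname{vol}(L-xD)\,dx .$$

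**Theorem 1** (Fujita [F1, Theorem 1.1]). *Suppose that $X$ is log terminal and $(X,(1-\beta)D)$ is dlt. If $((X,D),L)$ is log K-stable (resp. log K-semistable) with cone angle $2\pi\beta$, then $\eta_\beta(D)>0$ (resp. $\ge 0$).*

### Earlier proofs

The proofs of the full statement known to me all start from the following standard result.

**(FG)** [BCHM, Corollaries 1.1.9 and 1.3.2]. *If $(X,\Delta)$ is a projective klt pair with $-K_X-\Delta$ ample, and $E_1,E_2$ are $\mathbb Q$-Cartier Weil divisors, then $\bigoplus_{k,j\ge0}H^0(X,kE_1+jE_2)$ is finitely generated.*

This provides a test configuration. The work is then to relate its Donaldson–Futaki invariant, which involves a subleading coefficient, to $\eta_\beta(D)$, which involves only leading ones.

* The proof in [F1], following [F2], uses the geography of models [KKL] to divide the ray $L-xD$ into chambers. It applies a summed Riemann–Roch formula on each ample model and integrates by parts.
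* The shortest later route I know passes to a prime component of $D$ and uses the theory of dreamy divisors ([F3, §5]; see also [ZZ, Lemma 2.3] and [DL]). One constructs a normal test configuration with integral central fibre and identifies the valuation of that fibre. One then applies the Wang–Odaka intersection formula and computes a discrepancy.

The semistable assertion also follows from the valuative criterion [F3, Li], which rests on Ding stability and the minimal model program. A further route to it is the recent entropy approximation theorem of Trusiani and Boucksom [Tr] (see [FHX, Appendix] for singular varieties), combined with non-Archimedean pluripotential theory [BJ].

### What is new

**Section 2 is a complete proof of Theorem 1.** It keeps (FG) and Fujita's test configuration, and replaces the evaluation of the invariant by the single inclusion (6). Its other tools are resolution of singularities, Serre vanishing and ordinary Riemann–Roch. It needs no chamber decomposition, no analysis of the total space or central fibre of the test configuration, no intersection formula for the Donaldson–Futaki invariant, and no discrepancy computation. Reducible $D$ is treated directly.

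**Section 3 is a supplement**, not needed for Theorem 1. It proves the following without (FG).

**Theorem 2.** *If $\eta_\beta(D)<0$, then $((X,D),L)$ is not log K-semistable with cone angle $2\pi\beta$. No log terminal or dlt assumption is needed.*

Thus the minimal model program is needed only to rule out K-stability when $\eta_\beta(D)=0$. I do not remove it from that case. The application in [F1] to the Cheltsov–Rubinstein conjecture uses only the case $\eta_\beta(D)<0$.

### Conventions

We use the flag ideal formulation of [OS, F1]. Let $H\sim rL$ be Cartier, and let
$$\mathcal I=I_N+I_{N-1}t+\dots+I_1t^{N-1}+(t^N)\subset\mathcal O_{X\times\mathbb A^1},\qquad I_N\subset\dots\subset I_1\subset \mathcal O_X,$$
be a flag ideal that is not a power of $(t)$. Its blow-up $\mathcal X$, with exceptional divisor $E$, is a *log semi test configuration* if $\mathcal M=H-E$ is semiample over $\mathbb A^1$.

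For $k\gg0$ its total weight, taken on $H^0(\mathcal X,k\mathcal M)/t$, is minus a colength [Od, §3]:
$$w(k)=-\dim\frac{H^0(X\times\mathbb A^1,\mathcal O(kH))}{H^0(X\times\mathbb A^1,\mathcal I^k(kH))}.$$
This is also the formula used in [F1]. The weight $\tilde w(k)$ is given by the same formula for $D$ and $\mathcal I\cdot\mathcal O_{D\times\mathbb A^1}$. Write
$$h^0(X,kH)=a_0k^n+a_1k^{n-1}+\cdots,\qquad h^0(D,kH|_D)=\tilde a_0k^{n-1}+\cdots,$$
$$w(k)=b_0k^{n+1}+b_1k^n+\cdots,\qquad \tilde w(k)=\tilde b_0k^n+\cdots .$$
Log K-stability (resp. semistability) means that
$$\mathrm{DF}_\beta=2(b_0a_1-b_1a_0)+(1-\beta)(a_0\tilde b_0-b_0\tilde a_0)$$
is positive (resp. nonnegative) for all such $r$ and $\mathcal I$.

## 2. Proof of Theorem 1

### 2.1. Two routine formulas

The first formula unwinds the definition.

**Lemma 3.** *Let $\mathcal O_X=I_0\supset I_1\supset\dots\supset I_N\ne0$ be ideals with $N\ge1$, with $I_1\subset\mathcal O_X(-D)$, and with every $I_j(H)$ globally generated. Put $I_{k,j}=\sum_{j_1+\dots+j_k=j}I_{j_1}\cdots I_{j_k}$, and write*
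$$u(k):=\sum_{j=0}^{kN}h^0(X,I_{k,j}(kH))=u_0k^{n+1}+u_1k^n+O(k^{n-1}).$$
*Then $\mathcal I=\sum_j I_jt^{N-j}$ defines a log semi test configuration, and*
$$\mathrm{DF}_\beta=a_0\Big(\frac nr\,u_0-2u_1+2a_0\Big).\tag{1}$$

*Proof.* The sheaf $\mathcal I(H)$ is globally generated, so $\mathcal M$ is too. Since $0\neq I_N\ne\mathcal O_X$, the ideal $\mathcal I$ is not a power of $(t)$.

We have $\mathcal I^k=\sum_jI_{k,j}t^{kN-j}$ and $\mathcal I\cdot\mathcal O_{D\times\mathbb A^1}=(t^N)$. Hence
$$w(k)=u(k)-(kN+1)\,h^0(X,kH),\qquad \tilde w(k)=-kN\,h^0(D,kH|_D).$$
The terms containing $N$ cancel in $\mathrm{DF}_\beta$, leaving
$$\mathrm{DF}_\beta=u_0\big(2a_1-(1-\beta)\tilde a_0\big)-2a_0u_1+2a_0^2 .$$
By Riemann–Roch, $2a_1-(1-\beta)\tilde a_0=L\cdot H^{n-1}/(n-1)!=na_0/r$. ∎

**Lemma 4.** *Let $Y$ be a smooth projective variety of dimension $n+1$, let $M$ be a big base point free divisor, and let $G$ be any divisor. Then*
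$$h^0(Y,kM+G)=\frac{M^{n+1}}{(n+1)!}k^{n+1}+\frac{(G-\frac12K_Y)\cdot M^n}{n!}k^n+O(k^{n-1}).$$

*Proof.* By Stein factorization, $M\sim\rho^*A$ with $\rho\colon Y\to Y'$ birational, $Y'$ normal and $A$ ample. For $i>0$, the sheaf $R^i\rho_*\mathcal O(G)$ is supported in codimension at least two. The Leray spectral sequence and Serre vanishing give $h^i(Y,kM+G)=O(k^{n-1})$. Now apply Riemann–Roch. ∎

### 2.2. The total space of $\mathcal O(D)$

Take $r$ such that $H\sim rL$ is Cartier and $c:=r(2-\beta)$ is an integer. Put
$$V_{k,j}=H^0(X,kH-jD),\qquad W_k=\bigoplus_{j\ge0}V_{k,j}.$$
The dimension of $V_{k,j}$ is nonincreasing in $j$, and it vanishes for $j>kH^n/(H^{n-1}\cdot D)$. Upper and lower Riemann sums therefore give, as $k\to\infty$ through the factorials,
$$\frac{\dim W_k}{k^{n+1}}\longrightarrow\frac1{n!}\int_0^\infty\operatorname{vol}(H-xD)\,dx=\frac{r^{n+1}}{n!}\int_0^\infty\operatorname{vol}(L-xD)\,dx>0.\tag{2}$$

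Let $X^\circ$ be the smooth locus of $X$, and let
$$p\colon T=\operatorname{Spec}_{X^\circ}\bigoplus_{j\ge0}\mathcal O(-jD)\longrightarrow X^\circ$$
be the total space of $\mathcal O_{X^\circ}(D)$. Then $K_T\sim p^*(K_X-D)$, so
$$rK_T\sim-p^*(H+cD).\tag{3}$$
Since $X$ is normal, sections of divisorial sheaves extend from $X^\circ$ to $X$. The projection formula thus gives
$$H^0(T,kp^*H)=W_k,\qquad H^0(T,kp^*H+rK_T)\cong\bigoplus_{j\ge c}V_{k-1,j}.\tag{4}$$

### 2.3. The argument

Apply (FG) with $\Delta=(1-\beta)D$ if $\beta>0$, and with $\Delta=(1-\varepsilon)D$ for a small rational $\varepsilon>0$ if $\beta=0$. It shows that $\bigoplus_kW_k$ is finitely generated. After replacing $r$ by a multiple, this algebra is generated by $W_1$, the divisor $H$ is base point free, and $V_{1,1}\ne0$.

As in [F1], let $I_j$ be the base ideal of $V_{1,j}\subset H^0(X,H)$, and let $N$ be the largest $j$ with $V_{1,j}\neq0$. Generation in degree one gives $V_{k,j}\subset H^0(I_{k,j}(kH))$. The reverse inclusion holds because $I_{k,j}\subset\mathcal O_X(-jD)$. So Lemma 3 applies with $u(k)=\dim W_k$.

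The space $W_1$ generates $\mathcal O_T(p^*H)$. By Hironaka, there is a smooth projective compactification $Y\supset T$ to which the morphism defined by $W_1$ extends. Let $M$ be the pull-back of the hyperplane class, so that $M|_T=p^*H$. Then
$$W_k=\operatorname{im}(\operatorname{Sym}^kW_1)\subset H^0(Y,kM)\subset H^0(T,kp^*H)=W_k .$$
Hence $h^0(Y,kM)=u(k)$, and $M$ is big by (2). Lemma 4, applied with $G=0$ and $G=rK_Y$, yields
$$h^0(Y,kM+rK_Y)=u(k)-2ru_1k^n+O(k^{n-1}).\tag{5}$$

On the other hand, restriction to $T$ is injective, so (4) gives
$$H^0(Y,kM+rK_Y)\hookrightarrow\bigoplus_{j\ge c}V_{k-1,j}.\tag{6}$$
For each fixed $j$ we have $\dim V_{k-1,j}=a_0k^n+O(k^{n-1})$, since $\mathcal O_X/\mathcal O_X(-jD)$ is supported on $D$. The right side of (6) therefore has dimension
$$u(k-1)-ca_0k^n+O(k^{n-1})=u(k)-\big((n+1)u_0+ca_0\big)k^n+O(k^{n-1}).$$
Comparing with (5), we obtain
$$2ru_1\ge(n+1)u_0+r(2-\beta)a_0 .$$
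Substitute this into (1), and use (2) and $a_0=r^nL^n/n!$:
$$\mathrm{DF}_\beta\le a_0\Big(\beta a_0-\frac{u_0}r\Big)=\frac{a_0r^n}{n!}\,\eta_\beta(D).$$
The left side is positive (resp. nonnegative) by hypothesis. This proves Theorem 1. ∎

## 3. Supplement: the semistable case without the minimal model program

To prove Theorem 2, we compactify $T$ using $W_m$ and let $m$ grow.

The strategy of controlling the second Riemann–Roch coefficient along Fujita approximations is due to C. Li. It was carried out in general by Trusiani [Tr], who bounds discrepancies using Jacobian ideals and multiplier ideals, and then applies the orthogonality theorem for positive intersection products. Step 2 below is an elementary estimate of the same kind. A telescoping sum takes the place of multiplier ideals and orthogonality.

We use one further published result, whose proof is by Okounkov bodies.

**(LM)** [LM, Theorems 2.13 and 3.5]. *Let $A_\bullet$ be a graded linear series on a projective variety of dimension $n$, such that $A_m$ defines a birational map onto its image for all $m\gg0$. Then $n!\dim A_m/m^n$ converges, and the degree of that image divided by $m^n$ converges to the same limit.*

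### Set-up

We keep the notation of §2.2, which used neither (FG) nor the log terminal and dlt assumptions. For large divisible $r$ we can choose $H\sim rL$ so that:

* $H$ is very ample and $\mathcal O(H-D)$ is globally generated;
* $H$ is a reduced effective divisor containing $D$;
* $X\setminus H$ is smooth with trivial tangent bundle.

Indeed, choose a reduced divisor $D'\supset D$ whose complement has the last property, and add to it a general member of $|rL-D'|$.

Put $S=p^*H$, a reduced divisor on $T$. Then $U=T\setminus S=(X\setminus H)\times\mathbb A^1_y$ is affine. We regard sections as rational functions:
$$W_m=\{f\in\mathcal O(U):\operatorname{div}_Tf+mS\ge0\}=\bigoplus_jV_{m,j}\,y^j .$$
Thus $1\in W_m\subset W_{m+1}$ and $\bigcup_m W_m=\mathcal O(U)$. Each $W_m$ with $m\geq1$ embeds $T$, because $V_{m,0}$ embeds $X$ and $V_{m,1}$ generates $\mathcal O(mH-D)$.

Choose a frame $\theta_0,\dots,\theta_n$ of vector fields on $U$, and let $\omega$ be the dual top form. Let $Z\sim p^*D$ be the zero section of $T$. By (3), there is a rational function $g$ with
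$$\operatorname{div}_Tg=r\operatorname{div}_T\omega+S+cZ.\tag{7}$$
In particular $g\in\mathcal O(U)$.

Fix an integer $s$ so large that $W_s$ contains $g$, that $W_s$ generates the algebra $\mathcal O(U)$, and that
$$\theta_iW_m\subset W_{m+s}\quad\text{for all } i \text{ and } m.\tag{8}$$
The last condition can be met because the $\theta_i$ have poles of fixed order along $S$, and a regular vector field raises pole orders by at most one.

For each $m\ge s$, choose a smooth projective compactification $Y=Y_m$ of $T$ on which $W_s$, $W_m$ and $W_{m+s}$ define morphisms. Bars denote closures in $Y$, and $\Gamma$ ranges over the prime divisors in $Y\setminus T$. For $l\in\{s,m,m+s\}$ put
$$e_l(\Gamma)=-\min_{0\neq f\in W_l}\operatorname{ord}_\Gamma f\ge0,\qquad B_l=\sum_\Gamma e_l(\Gamma)\,\Gamma,\qquad M_l=l\bar S+B_l .$$
Then $W_l$ generates $\mathcal O_Y(M_l)$, so $M_l$ is base point free and big. Since $W_mW_s\subset W_{m+s}$, we have
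$$G:=B_{m+s}-B_m\ge B_s\ge0 .$$
Write $M=M_m$, and set
$$d_m=M^{n+1},\qquad\sigma_m=\bar S\cdot M^n,\qquad\gamma_m=G\cdot M^n\geq0,$$
$$\mu=(n+1)r^{n+1}\int_0^\infty\operatorname{vol}(L-xD)\,dx .$$
The numbers $d_m$ and $\sigma_m$ are the degrees of the closures of the images of $T$ and $S$ under $W_m$. They do not depend on $Y$. Likewise $\bar Z\cdot M^n=m^nH^n$, because $W_m$ restricts to $V_{m,0}$ on $Z\cong X^\circ$.

### Step 1. Test configurations

*For each $m\geq s$, there is a log semi test configuration whose invariant $\mathrm{DF}_\beta$ is a positive multiple of*
$$\Phi_m=rK_Y\cdot M^n+\frac{n\,d_m}{(n+1)m}+2rm^nH^n .$$

Since $M$ is base point free, we can choose $q\geq1$ so that the ring with graded pieces $R_k=H^0(Y,kqM)\subset W_{kqm}$ is generated by $R_1$. A rational function $f$ lies in $R_k$ exactly when
$$\nu(f)\ge kq\min_{0\ne h\in W_m}\nu(h)$$
for every divisorial valuation $\nu$ of $\mathbb C(T)$. This description has three consequences.

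1. The space $R_k$ is invariant under $y\mapsto\lambda y$ for $\lambda\in\mathbb C^*$. Hence $R_k=\bigoplus_jR_{k,j}\,y^j$ with $R_{k,j}\subset V_{kqm,j}$.
2. A function that is locally on $X$ an $\mathcal O_X$-linear combination of elements of $R_{k,j}$ lies in $R_{k,j}$, because every $\nu$ has a centre on $X$. In particular $R_{k,0}=V_{kqm,0}$, since $R_{k,0}$ contains the base point free system $V_{m,0}^{\,kq}$.
3. We have $R_{k,j}\subset R_{k,i}$ for $0\le i\le j$. Indeed, $R_{k,j}\subset R_{k,0}$ by the previous item, and $\nu(fy^i)\ge\min\{\nu(f),\nu(fy^j)\}$.

The nonzero base ideals $I_j$ of the systems $R_{1,j}\subset H^0(X,qmH)$ therefore satisfy the hypotheses of Lemma 3, with $qmr$ in place of $r$. Here $I_1\neq0$ because $R_{1,1}\supset V_{m,1}$.

The ideal $I_{k,j}$ is the base ideal of $R_{k,j}$, so item 2 gives $u(k)=\dim R_k$. Lemmas 3 and 4 now give $\mathrm{DF}_\beta=a_0q^n\Phi_m/(r\,n!)$, where $a_0=(qmH)^n/n!$.

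### Step 2. A Jacobian estimate

*With $C=r(n+1)+1$, we have*
$$rK_Y\cdot M^n\le-\sigma_m-cm^nH^n+C\gamma_m.\tag{9}$$

By (7),
$$rK_Y\sim-\bar S-c\bar Z+\sum_\Gamma(r\operatorname{ord}_\Gamma\omega-\operatorname{ord}_\Gamma g)\,\Gamma .$$
Let $G_\Gamma$ be the coefficient of $\Gamma$ in $G$. Then $-\operatorname{ord}_\Gamma g\le e_s(\Gamma)\le G_\Gamma$. It remains to show that $\operatorname{ord}_\Gamma\omega\le(n+1)G_\Gamma$ whenever $\Gamma\cdot M^n>0$.

On such a $\Gamma$, the morphism defined by $W_m$ is generically finite. So there are $f_0,\dots,f_n\in W_m$, all of order $-e_m(\Gamma)$ along $\Gamma$, such that $f_1/f_0,\dots,f_n/f_0$ restrict to algebraically independent functions on $\Gamma$.

Moreover $e_m(\Gamma)\ne0$. Otherwise $\operatorname{ord}_\Gamma$ would be nonnegative on $\mathcal O(U)$, and its centre on $Y$ would lie in $U$. It follows that the form
$$\frac{df_0}{f_0}\wedge\frac{d(f_1/f_0)}{f_1/f_0}\wedge\dots\wedge\frac{d(f_n/f_0)}{f_n/f_0}=\det\Big(\frac{\theta_if_j}{f_j}\Big)\,\omega$$
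has a simple pole along $\Gamma$, with nonzero residue. By (8), each entry of the matrix has order at least $-G_\Gamma$. Therefore $\operatorname{ord}_\Gamma\omega\le(n+1)G_\Gamma-1$, which proves (9).

### Step 3. Degree bounds

*We have*
$$d_m\le\mu m^{n+1},\qquad\sigma_m\ge(\mu-o(1))\,m^n.\tag{10}$$

The first bound follows from $H^0(Y,kM)\subset W_{km}$ and (2).

For the second, let $S_i$ be the components of $S$, and let $A^i_m$ be the image of $W_m$ in $H^0(S_i,\mathcal O(mS)|_{S_i})$. Elements of $W_m$ have degree at most a constant times $m$ in $y$. So on a fixed smooth compactification of $T$ dominating $X\times\mathbb P^1_y$, we have $W_m\subset H^0(m(\bar S+B))$ for a fixed divisor $B$ supported outside $T$. Thus $A^i_\bullet$ is a graded linear series on the closure of $S_i$. It is birational because $W_m$ embeds $T$.

The kernel of restriction from $W_m$ to the reduced divisor $S$ is $W_{m-1}$. By (LM), the limit $\sigma=\lim\sigma_m/m^n$ exists, and
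$$\dim W_m-\dim W_{m-1}\le\sum_i\dim A^i_m=\frac{\sigma}{n!}m^n+o(m^n).$$
Summing over $m$ and comparing with (2) gives $\sigma\ge\mu$.

### Step 4. Telescoping

*We have $\liminf_{m\to\infty}\gamma_m/m^n=0$.*

The divisors $M_{m+s}$, $M$ and $M_s$ are nef, and $M_{m+s}-(M+M_s)=G-B_s$ is effective. Hence
$$\begin{aligned}
d_{m+s}&\ge(M+M_s)^{n+1}+(G-B_s)\cdot M^n\\
&\ge d_m+(n+1)(s\bar S+B_s)\cdot M^n+(G-B_s)\cdot M^n\\
&\ge d_m+(n+1)s\,\sigma_m+\gamma_m .
\end{aligned}$$
Suppose that $\gamma_m\ge\varepsilon m^n$ for some $\varepsilon>0$ and all large $m$. Sum along the multiples of $s$, using the second bound in (10). For such $m$ this gives
$$d_m\ge\Big(\mu+\frac{\varepsilon}{(n+1)s}-o(1)\Big)m^{n+1},$$
which contradicts the first bound in (10).

### Conclusion

By (9), (10) and Step 4,
$$\liminf_{m\to\infty}\frac{\Phi_m}{m^n}\le-\mu-cH^n+\frac{n\mu}{n+1}+2rH^n=r\beta H^n-\frac{\mu}{n+1}=r^{n+1}\eta_\beta(D).$$
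If $\eta_\beta(D)<0$, then some $\Phi_m$ is negative, and Step 1 gives a log semi test configuration with $\mathrm{DF}_\beta<0$. This proves Theorem 2. ∎
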